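\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gU}{\mathfrak U}
\newcommand{\ff}{\mathbf f}
\newcommand{\tP}{\mathtt P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\title{On the schematization and affineness of $n$-bounded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L15, 20G25}
\keywords{Bruhat--Tits group scheme, concave function, big cell, affine hull}

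\begin{document}

\begin{abstract}
Let $G$ be a Chevalley group scheme and $\ff$ an $n$-tuple of concave functions on its root system. Under tameness assumptions, Balaji and Pandey attached to $\ff$ a smooth group scheme $\gG_\ff$ with connected fibres on affine $n$-space. We give a short construction, valid over $\ZZ[z_1,\dots,z_n]$. The functions on $G$ which remain regular on the big cell defined by $\ff$ form the coordinate ring of a smooth affine group scheme, and $\gG_\ff$ is its identity component. The same argument shows that $\gG_\ff$ is affine exactly when a condition on Weyl groups holds. This condition fails for a pair of points in the apartment of $G_2$, so the affineness assertion in the main theorem of Balaji and Pandey is false as stated. We prove all the other assertions of that theorem, and the corrected one, in every characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
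\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group scheme over $\ZZ$, with split maximal torus $T$, root system $\Phi$ and root homomorphisms $u_r\colon\mathbb G_a\simeq U_r$. Let $k$ be a field, let $\cO_n:=k[[z_1,\dots,z_n]]$, and let $K_n$ be its fraction field. In \cite[Theorem~1.3]{BP24}, V.~Balaji and Y.~Pandey realize certain subgroups of $G(K_n)$ as the groups of sections of smooth group schemes. The case $n=1$ is due to F.~Bruhat and J.~Tits \cite{BT84}. The purpose of this paper is to give a direct proof of the theorem of Balaji and Pandey, and to correct what it says about affineness.

A function $f\colon\Phi\to\mathbb R$, extended by $f(0)=0$, is \emph{concave} if
\[
f(r_1+\dots+r_m)\le f(r_1)+\dots+f(r_m)
\]
for all roots $r_j$ whose sum lies in $\Phi\cup\{0\}$. Then $\lceil f\rceil$ is concave and defines the same groups, so we take all concave functions to be integer-valued. Write $Y(T)$ for the cocharacter lattice. A point $\theta$ of the apartment $\cA:=Y(T)\otimes\mathbb R$ gives the concave function $f_\theta(r):=-\lfloor r(\theta)\rfloor$, said to be of \emph{type I}.

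An \emph{$n$-concave function} is a tuple $\ff=(f_1,\dots,f_n)$ of concave functions. Put $z:=z_1\cdots z_n$ and $z^{\ff(r)}:=\prod_i z_i^{f_i(r)}$. The \emph{$n$-bounded group} of $\ff$ is
\[
\tP_\ff:=\big\langle\, T(\cO_n),\ u_r(z^{\ff(r)}\cO_n),\ r\in\Phi\,\big\rangle\subset G(K_n),
\]
and $\Lie(\tP_\ff)\subset\mathfrak g(K_n)$ is the Lie algebra generated by $\mathfrak t(\cO_n)$ and the $z^{\ff(r)}\mathfrak g_r(\cO_n)$. The \emph{root group scheme} $\gU_r$ is the vector group of the fractional ideal $(z^{\ff(r)})$. In other words, it is $\mathbb G_a$, identified with $U_r$ where $z\ne0$ by
\[
x_r(y):=u_r(z^{\ff(r)}y).
\]

\subsection{Assumptions on $k$ and $G$}
The field $k$ is arbitrary. We need neither perfectness, nor roots of unity, nor any condition on the characteristic. The group $G$ need not be almost simple or simply connected.

\subsection{Statement of the main results}
By a \emph{subsystem} we mean a subset $\Psi=-\Psi$ of $\Phi$ with $(\Psi+\Psi)\cap\Phi\subset\Psi$, and we write $W(\Psi)$ for its Weyl group. By concavity, each
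\[
\Phi_i:=\{r\in\Phi\mid f_i(r)+f_i(-r)=0\}
\]
is a subsystem. For $I\subset\{1,\dots,n\}$ put
\[
\Phi_I:=\bigcap_{i\in I}\Phi_i,\qquad W_I:=\bigcap_{i\in I}W(\Phi_i)\ \supset\ W(\Phi_I),
\]
with $\Phi_\emptyset=\Phi$ and $W_\emptyset=W(\Phi)$. The items below are numbered as in \cite[Theorem~1.3]{BP24}.

\begin{thm}\label{main}
Let $\ff$ be an $n$-concave function. There is a smooth affine group scheme $\gH_\ff$ on $\bA^n_k$, identified with $G$ where $z\neq0$, whose identity component $\gG_\ff$ is smooth, of finite type and with connected fibres, and has the following properties.
\begin{enumerate}
\item It is quasi-affine, with affine hull $\gH_\ff$. At a geometric point where exactly the $z_i$ with $i\in I$ vanish, the fibre of $\gH_\ff$ has component group $W_I/W(\Phi_I)$. The scheme $\gG_\ff$ is affine if and only if
\begin{equation}\label{star}
W_I=W(\Phi_I)\quad\text{for all }I.\tag{$*$}
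\end{equation}
\item $\gG_\ff(\cO_n)=\tP_\ff$.
\item $\Lie(\gG_\ff)(\cO_n)=\Lie(\tP_\ff)$.
\item The inclusions of $T$ and $U_r$ in $G$ extend to closed immersions of the constant torus $T$ and of $\gU_r$ into $\gG_\ff$.
\item For any positive system $\Phi^+$ and any orderings of $\Phi^+$ and $\Phi^-$, multiplication
\[
\prod_{r\in\Phi^+}\gU_r\times T\times\prod_{r\in\Phi^-}\gU_r\longrightarrow\gG_\ff
\]
is an open immersion. Its image does not depend on the orderings and extends the big cell of $G$.
\item Let $X$ be a regular integral Noetherian scheme with a simple normal crossing divisor $D=D_1+\dots+D_n$. Then such group schemes $\gG_\ff\subset\gH_\ff$ exist on $X$ and satisfy \textup{(1), (4), (5)}. Here $\gU_r$ is the vector group of $\cO_X(-\sum_i f_i(r)D_i)$, and \eqref{star} concerns only those $I$ with $\bigcap_{i\in I}D_i\ne\emptyset$. On the local ring of the generic point of $D_i$, the group scheme $\gG_\ff$ is the Bruhat--Tits group scheme of $f_i$.
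\item The scheme $\gG_\ff$ is affine if each $f_i$ is a sum of functions $f_{\theta_{ij}}$ with all the $\theta_{ij}$ in one closed alcove. If $G$ is of type $A$ or $C$, it is affine for every $\ff$.
\end{enumerate}
On each of $\bA^n_k$, $\Spec\cO_n$ and $X$, properties \textup{(4)} and \textup{(5)} determine $\gG_\ff$ among smooth group schemes with connected fibres and generic fibre $G$, up to a unique isomorphism extending the identity of $G$.
\end{thm}

The next two statements contain \cite[Theorems~1.5 and~1.6]{BP24}, the latter with the same correction.

\begin{thm}\label{description}
Let $V$ be a discrete valuation ring, and let $k[z_1,\dots,z_n]\to V$ send each $z_i$ to a non-zero element of valuation $m_i$. Then $\gG_\ff$ pulls back to the Bruhat--Tits group scheme of $\sum_i m_if_i$. The fibre of $\gG_\ff$ at a point $\xi$ where exactly the $z_i$ with $i\in I$ vanish is the closed fibre of the Bruhat--Tits group scheme of $\sum_{i\in I}f_i$ over $\kappa(\xi)[[t]]$.
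\end{thm}

\begin{thm}\label{mixed}
Let $\cO$ be any discrete valuation ring, with uniformizer $z_0$, and let $\ff=(f_0,\dots,f_n)$. Theorems~\ref{main} and~\ref{description} hold on $\bA^n_\cO$, with $\cO[[z_1,\dots,z_n]]$ in place of $\cO_n$.
\end{thm}

There is one assertion of \cite[Theorem~1.3]{BP24} which we do not prove. Items (1), (6) and (7) there state that $\gG_\ff$ is affine whenever the $f_i$ are of type I, or are sums of such functions. This is false, even for $k=\mathbb C$.

\begin{prop}\label{counter}
Let $\Phi$ be irreducible and not of type $A$ or $C$. There are rational points $\theta_1,\theta_2\in\cA$ such that, for $\ff=(f_{\theta_1},f_{\theta_2})$, no smooth affine group scheme with connected fibres on $\bA^2_k$ or $\Spec\cO_2$ has generic fibre $G$ and satisfies \textup{(4)} and \textup{(5)}.
\end{prop}

Criterion \eqref{star} replaces that assertion, and it answers the question in \cite[Section~1.3]{BP24} of characterizing the $\ff$ for which $\gG_\ff$ is affine. Item (6) of \emph{loc.\ cit.} remains true if the parahoric group schemes are prescribed only up to isomorphism; see Corollary~\ref{weak}.

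\subsection{An outline of the proof}
Let $\gB$ be the product appearing in (5), taken over $\ZZ[z_1,\dots,z_n]$. We define $\gH_\ff$ as the spectrum of the ring of functions which are regular both on $\gB$ and on $G$ over $z\neq0$. It contains $\gB$ as a principal open subset. An identity in $\mathrm{SL}_2$ shows that the ring does not depend on $\Phi^+$, so every $\gU_r$ acts on $\gH_\ff$. These actions, together with those of $T$ and $W_I$, move every point of $\gH_\ff$ into $\gB$. Hence $\gH_\ff$ is smooth, and the group law and the component groups follow. Sections~\ref{ring} and~\ref{universal} contain the whole construction. They treat all concave functions at once and do not assume the case $n=1$.

\subsection{Related results and other approaches}
The proof in \cite{BP24} has three stages. Type I is treated by Kawamata covers, parabolic Lie algebra bundles and Weil restriction. Bounded subsets of the apartment are then treated by schematic closures, and general concave functions by a faithful representation and the Baker--Campbell--Hausdorff formula. The sequel \cite{BP26} replaces the last two stages by iterated dilatations, following J.-K.~Yu \cite{Yu}. It takes type I as its starting point and asserts affineness for all $\ff$, so Proposition~\ref{counter} also applies to \cite[Theorem~1.2]{BP26}.

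The work closest to ours is that of J.~Louren\c co \cite{Lou}. He constructs group schemes from birational group laws. Over $\ZZ[t]$ he proves them affine by showing that the affine hull, which is smooth there by a theorem of Raynaud, has no extra components. Here the hull is written down first, and its smoothness is proved directly in every dimension.

Several ingredients are borrowed. The change of positive system in Lemma~\ref{chamber} adapts the argument of \cite[6.4.9]{BT72}, and the uniqueness argument is that of \cite[1.2.13, 1.2.14]{BT84}. Extracting roots of the $z_i$ and conjugating by cocharacters is the device of \cite{BS} and \cite{BP24}. We use it only as a flat base change, which is why tameness is not needed. After this step our ring is a multigraded Rees algebra, akin to the dilatations of \cite{Yu,May} and the weighted deformation spaces of \cite{LM}. The disconnected centralizers behind Proposition~\ref{counter}, and the special role of types $A$ and $C$, are classical; see \cite{Ste}.

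\subsection*{Notation and conventions}
\begin{center}
\begin{tabular}{ll}
\hline
$A$, $A_I$ & $\ZZ[z_1,\dots,z_n]$ and its localization $A[z_j^{-1}: j\notin I]$\\
$\Lambda[G]$ & the coordinate ring of $G$ over a ring $\Lambda$\\
$\Omega$, $\gB$ & the big cell of $G$ and its model defined by $\ff$\\
$R$, $\gH$, $\gG$ & the ring \eqref{defR}, its spectrum, and the identity component\\
$G_\Psi$ & the reductive subgroup attached to a subsystem $\Psi$\\
\hline
\end{tabular}
\end{center}
\smallskip
In Sections~\ref{ring} and~\ref{universal} the base is $A$. Identities between morphisms of affine $A$-schemes without $z$-torsion may be checked after inverting $z$, and we do so without comment.

\part{The coordinate ring}

\section{Towards the group scheme $\gH$}\label{ring}

\subsection{Lie data of $G/\ZZ$}\label{lie}
We use the following standard facts about split reductive groups; see \cite[Expos\'e XXII]{SGA3} or \cite[Sections~4 and~5]{Con}.

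For any positive system and any orderings, the product maps $\prod_{r\in\Phi^\pm}U_r\to U^\pm$ are isomorphisms of schemes, and $U^+\times T\times U^-\to G$ is an open immersion, with image $\Omega$. We choose signs so that $u_a$, $u_{-a}$ and $a^\vee$ come from a homomorphism $\mathrm{SL}_2\to G$. Then $u_a(1)u_{-a}(-1)u_a(1)$ represents the reflection $s_a$.

For each subsystem $\Psi$ there is a closed split reductive $\ZZ$-subgroup $G_\Psi\supset T$ whose root groups are the $U_r$, $r\in\Psi$; see \cite[XXII, 5.4.7 and 5.10.1]{SGA3} and \cite[Theorem~5.3.5]{Con}. For any field $\kappa$, the Bruhat decomposition shows that $G_\Psi(\kappa)$ is generated by $T(\kappa)$ and these $U_r(\kappa)$.

Finally, following Chevalley, let $\delta(g)$ be the determinant of
\[
\Lie U^-\xrightarrow{\ \Ad g\ }\mathfrak g\longrightarrow\mathfrak g/\Lie(TU^+)\simeq\Lie U^-.
\]
The function $\delta\in\ZZ[G]$ is invariant under $U^+$ on the left and $U^-$ on the right. It is a character on $T$, and it vanishes on the other cosets of $T$ in its normalizer. By the Bruhat decomposition, $\Omega=\{\delta\ne0\}$.

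\subsection{The big cell $\gB$}
Choose orderings and put $\gU^\pm:=\prod_{r\in\Phi^\pm}\gU_r$. The maps $x_r$ identify $\gU^\pm$ with $U^\pm$ over $A[1/z]$.

\begin{lem}\label{unip}
The model $\gU^\pm$ of $U^\pm$ does not depend on the ordering, and the group structure of $U^\pm$ extends to it.
\end{lem}

\begin{proof}
Let $\xi_r$ be the coordinates on $U^\pm$ given by the $u_r$. Change of ordering, multiplication and inversion commute with conjugation by $T$. So the $r$-th coordinate of each of these maps is an integral combination of monomials $\xi_{r_1}\cdots\xi_{r_m}$ with $\sum r_j=r$. In the coordinates $y_r=z^{-\ff(r)}\xi_r$, such a monomial acquires the coefficient $z^{\sum\ff(r_j)-\ff(r)}$, which lies in $A$ by concavity.
\end{proof}

Put $\gB:=\gU^+\times T\times\gU^-$. Its coordinate ring $\cO(\gB)$ is a polynomial ring over $A[T]$, so it is factorial and is a free $A$-module. Inside $\cO(\gB)[1/z]=A[1/z][G][1/\delta]$ we define
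\begin{equation}\label{defR}
R:=\cO(\gB)\cap A[1/z][G],\qquad \gH=\gH_\ff:=\Spec R .
\end{equation}
The elements $z$ and $\delta$ lie in $R$, and $\delta$ is a unit of $\cO(\gB)$. Clearing denominators gives
\[
R[1/z]=A[1/z][G],\qquad R[1/\delta]=\cO(\gB).
\]
Thus $\gH$ equals $G$ where $z\ne0$, and $\gB$ is the open subscheme $\{\delta\neq0\}$ of $\gH$. Flat base change preserves finite intersections of submodules, so for every flat $A$-algebra $\Lambda$ we have
\begin{equation}\label{flat}
R\otimes_A\Lambda=\cO(\gB_\Lambda)\cap\Lambda[1/z][G].
\end{equation}

\subsection{Changing the positive system}

\begin{lem}\label{chamber}
The subring $R\subset A[1/z][G]$ does not depend on $\Phi^+$.
\end{lem}

\begin{proof}
Let $a$ be a simple root, and let $\gB'$ and $R'$ correspond to $s_a\Phi^+$. Any two positive systems are joined by a chain of such changes, so it suffices to prove $R\subset R'$.

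By Lemma~\ref{unip} we may order the roots so that $\gB$ and $\gB'$ differ only in their middle factors, which are $\gU_a\times T\times\gU_{-a}$ and $\gU_{-a}\times T\times\gU_a$ respectively. Since $T$ normalizes each $\gU_r$, we may write points of the latter as $x_{-a}(y)x_a(y')t$. Put $e:=1+z^{\ff(a)+\ff(-a)}yy'$, which lies in $\cO(\gB')$ by concavity. A computation in $\mathrm{SL}_2$ gives
\[
x_{-a}(y)\,x_a(y')=x_a(y'/e)\;a^\vee(e)^{-1}\;x_{-a}(y/e).
\]
This defines a morphism from the open subscheme $\{e\neq0\}$ of $\gB'$ to $\gB$, compatible with the maps to $G$ where $z\ne0$. Hence $R\subset\cO(\gB')[1/e]\cap\cO(\gB')[1/z]$. This intersection is $\cO(\gB')$, because that ring is factorial and no $z_i$ divides $e$.
\end{proof}

\begin{cor}\label{action}
Inversion on $G$ extends to $\gH$, and left translation extends to actions of $T$ and of every $\gU_r$ on $\gH$. Multiplication extends to a smooth morphism $\mu\colon\gB\times\gH\to\gH$.
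\end{cor}

\begin{proof}
Inversion exchanges the big cells of $\Phi^+$ and $\Phi^-$, so it preserves $R$. Given $r$, choose $\Phi^+$ containing $r$. Then $\gU_r$ and $T$ act on $\gB$ by left translation, by Lemma~\ref{unip}. Applying \eqref{flat} with $\Lambda=\cO(\gU_r)$ and $\Lambda=A[T]$, we see that they act on $\gH$. Composing these actions gives $\mu$, and shows that $(b,h)\mapsto(b,\mu(b,h))$ is an automorphism of $\gB\times\gH$. So $\mu$ is smooth, because the second projection is.
\end{proof}

\part{Schematization}

\section{Schematization over $\ZZ[z_1,\dots,z_n]$}\label{universal}

\subsection{Normalizing the concave functions}
Call $\ff$ \emph{normalized} if each $f_i$ is zero on $\Phi_i$ and positive on $\Phi\setminus\Phi_i$.

\begin{lem}\label{normalize}
There are an integer $N\ge1$ and $\lambda_1,\dots,\lambda_n\in Y(T)$ such that the concave functions $f_i'(r):=Nf_i(r)+r(\lambda_i)$ form a normalized tuple $\ff'$, with the same $\Phi_i$.
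\end{lem}

\begin{proof}
Fix $i$. On $\QQ\times Y(T)_\QQ$ consider the linear forms $\ell_0(N,\lambda)=N$ and $\ell_r(N,\lambda)=Nf_i(r)+r(\lambda)$. Take $(N,\lambda)$ in the relative interior of the cone on which they are all non-negative. A form of this family which vanishes at $(N,\lambda)$ vanishes on the cone. By Farkas' lemma, it therefore has a positive coefficient in some relation $m_0\ell_0+\sum m_r\ell_r=0$ with non-negative integer coefficients. Such a relation says that
\[
\sum m_r\,r=0,\qquad m_0+\sum m_rf_i(r)=0.
\]
Concavity gives $\sum m_rf_i(r)\ge0$, so $m_0=0$. If $m_r>0$, removing one copy of $r$ leaves roots with sum $-r$. Hence $f_i(-r)\le-f_i(r)$, that is, $r\in\Phi_i$.

Thus $N>0$, and $\ell_r(N,\lambda)>0$ for $r\notin\Phi_i$. For $r\in\Phi_i$ we have $\ell_r+\ell_{-r}=0$, so $\ell_r(N,\lambda)=0$. Rescaling makes $N$ and the $\lambda_i$ integral, with the same $N$ for all $i$.
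\end{proof}

Let $\nu\colon\Spec A\to\Spec A$ be the finite faithfully flat map given by $z_i\mapsto z_i^N$. By \eqref{flat}, $\nu^*\gH_\ff=\gH_{N\ff}$. Conjugation by $\prod_i\lambda_i(z_i)\in T(A[1/z])$ then gives an isomorphism
\begin{equation}\label{nu}
\nu^*\gH_\ff\simeq\gH_{\ff'}
\end{equation}
which matches the tori, the root group schemes and the big cells.

\subsection{The morphism to $G$}\label{mappi}
In this subsection $\ff$ is normalized. Since $f_i\ge0$, we have $A[G]\subset R$. This gives a morphism $\pi\colon\gH\to G_A$ which is compatible with the translations of Corollary~\ref{action}. It satisfies
\begin{equation}\label{preimage}
\pi^{-1}(\Omega)=\{\delta\ne0\}=\gB.
\end{equation}

\begin{lem}\label{image}
The morphism $\pi$ maps the subscheme $\{z_i=0\}$ of $\gH$ into $G_{\Phi_i}$.
\end{lem}

\begin{proof}
Modulo $z_i$, the element $u_r(z^{\ff(r)}y)$ is trivial for $r\notin\Phi_i$. So the assertion holds on $\gB$. If $\varphi\in\ZZ[G]$ vanishes on $G_{\Phi_i}$, it follows that $\varphi/z_i\in\cO(\gB)$. By \eqref{defR}, $\varphi\in z_iR$.
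\end{proof}

For each $w\in W(\Phi)$ fix a representative $n_w\in G(\ZZ)$.

\begin{lem}\label{weyl}
For $w\in W_I$, left translation by $n_w$ extends to an automorphism of $\gH$ over $A_I$.
\end{lem}

\begin{proof}
This is clear if $I$ is empty. Let $i\in I$. Since $w\in W(\Phi_i)$, the element $n_w$ is a product of an element of $T(\ZZ)$ and of elements $u_r(\pm1)$ with $r\in\Phi_i$. For these roots $z^{\ff(r)}$ is a unit of $A_{\{i\}}$, so $u_r(\pm1)\in\gU_r(A_{\{i\}})$. By Corollary~\ref{action}, translation by $n_w^{\pm1}$ preserves $R\otimes A_{\{i\}}$. Now $\bigcap_{i\in I}A_{\{i\}}=A_I$ and $\cO(\gB)$ is free over $A$, so \eqref{flat} gives $\bigcap_{i\in I}R\otimes A_{\{i\}}=R\otimes A_I$.
\end{proof}

\begin{lem}\label{inter}
Let $\kappa$ be an algebraically closed field. The algebraic group $M_I:=\bigcap_{i\in I}G_{\Phi_i}(\kappa)\subset G(\kappa)$ has identity component $G_{\Phi_I}(\kappa)$ and component group $W_I/W(\Phi_I)$. It is generated by $T(\kappa)$, the $U_r(\kappa)$ with $r\in\Phi_I$, and the $n_w$ with $w\in W_I$.
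\end{lem}

\begin{proof}
The group $M_I$ contains $G_{\Phi_I}(\kappa)$, and its Lie algebra lies in $\bigcap_{i\in I}\Lie G_{\Phi_i,\kappa}=\Lie G_{\Phi_I,\kappa}$. This identifies $M_I^0$. By conjugacy of maximal tori, $M_I=M_I^0\cdot N_{M_I}(T)$. Finally, $N_{M_I}(T)/T=W_I$ and $N_{M_I^0}(T)/T=W(\Phi_I)$.
\end{proof}

\subsection{Smoothness and the group law}

\begin{thm}\label{univ}
For every $\ff$, the scheme $\gH$ is a smooth affine $A$-group scheme extending $G_{A[1/z]}$. At a geometric point $s$ where exactly the $z_i$ with $i\in I$ vanish, $\pi_0(\gH_s)\simeq W_I/W(\Phi_I)$.
\end{thm}

\begin{proof}
\emph{Step 1: smoothness.} By \eqref{nu} and faithfully flat descent, we may assume that $\ff$ is normalized. Let $\mathfrak V\supset\gB$ be the largest open subscheme of $\gH$ which is smooth over $A$. Since $\mu$ is smooth, $\mu(\gB\times\mathfrak V)$ is open. It receives a smooth surjection from a smooth $A$-scheme, so it is smooth over $A$ \cite[17.7.5, 17.7.7]{EGA}. Hence $\mathfrak V$ is stable under $T$ and the $\gU_r$. Over $A_I$ it is also stable under the automorphisms of Lemma~\ref{weyl}.

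Let $h$ be a point of $\gH$ with values in an algebraically closed field $\kappa$, lying over $s$. By Lemma~\ref{image}, $\pi(h)\in M_I$. For $r\in\Phi_I$ the monomial $z^{\ff(r)}$ does not vanish at $s$, so $\pi$ maps $\gU_{r,s}(\kappa)$ onto $U_r(\kappa)$. Therefore left translation by each generator of $M_I$ listed in Lemma~\ref{inter} lifts to an automorphism of $\gH_s$ preserving $\mathfrak V_s$. A product of these automorphisms moves $h$ into $\pi^{-1}(1)$, which lies in $\gB$ by \eqref{preimage}. Thus $h\in\mathfrak V$, and $\mathfrak V=\gH$. In particular, $R$ is flat and finitely generated over $A$.

\emph{Step 2: the group law.} Let $\ff$ be arbitrary. Let $\Delta$ be the comultiplication of $A[1/z][G]$, and let $\varphi\in R$. Then $\Delta\varphi$ lies in $A[1/z][G]\otimes R$. It also lies in $\cO(\gB)\otimes R$, by the existence of $\mu$. By Step~1 we may apply \eqref{flat} with $\Lambda=R$, which gives $\Delta\varphi\in R\otimes R$. Inversion extends by Corollary~\ref{action}, and the unit section extends to a section of $\gB$. So $\gH$ is a group scheme.

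\emph{Step 3: components.} The isomorphism \eqref{nu} respects the group laws, and $s$ lifts along $\nu$ to a point with the same $I$. So we may again assume that $\ff$ is normalized. Applying the automorphisms of Step~1 to the unit element shows that the homomorphism $\pi\colon\gH_s(\kappa)\to M_I$ is surjective. Its kernel lies in $\gB_s$, which is connected and contains the unit element. Hence $\pi_0(\gH_s)\simeq\pi_0(M_I)$, and Lemma~\ref{inter} concludes the proof.
\end{proof}

We define $\gG=\gG_\ff$ to be the open subscheme $\mu(\gB\times\gB)$ of $\gH$. Each $\gB_s$ is a dense open subset of $\gH_s^0$, so $\gG_s=\gB_s\cdot\gB_s=\gH_s^0$. Thus $\gG$ is an open subgroup scheme. It is smooth, quasi-affine and of finite type, with connected fibres.

\section{Schematization of the $n$-bounded groups $\tP_\ff$}\label{proofs}

The group schemes of Theorems~\ref{main} and~\ref{mixed} are obtained from $\gG\subset\gH$ by base change. For Theorem~\ref{mixed} we use $n+1$ variables and send $z_0$ to the uniformizer. The arguments below apply to both cases. Item (7) is proved in Section~\ref{examples}.

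\subsection{The big cell structure: items (3), (4) and (5)}
Item (5) follows from Lemmas~\ref{unip} and~\ref{chamber}, since $\gB$ is open in $\gG$. The subgroups $T$ and $\gU_r$ are closed in $\gB$. They lie in the closed subscheme of $\gH$ defined by $\delta(g)\delta(g^{-1})=1$, which is contained in $\gB$. So they are closed in $\gH$, and this gives (4). Computing the tangent space of $\gB$ along the unit section, we get
\[
\Lie(\gG)(\cO_n)=\mathfrak t(\cO_n)\oplus\bigoplus_{r\in\Phi}z^{\ff(r)}\mathfrak g_r(\cO_n).
\]
The left side is a Lie subalgebra of $\mathfrak g(K_n)$, so (3) follows.

\subsection{The group of sections: item (2)}
Clearly $\gB(\cO_n)\subset\tP_\ff\subset\gG(\cO_n)$. Let $k$ be the residue field. The $k$-point of $\Spec A$ at which all the $z_i$ vanish is fixed by $\nu$. So \eqref{nu} and Section~\ref{mappi} give a homomorphism $\pi\colon\gG(k)\to G_{\Phi_I}(k)$, where $I$ is the set of all indices. Its kernel lies in $\gB(k)$.

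The group $G_{\Phi_I}(k)$ is generated by $T(k)$ and the $U_r(k)$, $r\in\Phi_I$. These are the images of $T(\cO_n)$ and the $\gU_r(\cO_n)$. Given $g\in\gG(\cO_n)$, we can therefore find $p\in\tP_\ff$ such that the reduction of $p^{-1}g$ lies in $\gB(k)$. As $\gB$ is open and $\cO_n$ is local, $p^{-1}g\in\gB(\cO_n)$. Hence $g\in\tP_\ff$.

\subsection{Uniqueness}\label{unique}
Over an integral base on which $z\not\equiv0$, let $\gG$ and $\gG'$ be smooth group schemes with connected fibres and generic fibre $G$, both having $\gB$ as big cell. Such group schemes are separated \cite[VI$_{\rm B}$, 5.5]{SGA3}. The multiplication maps $m\colon\gB^2\to\gG$ and $m'\colon\gB^2\to\gG'$ are smooth and surjective. The two pull-backs of $m'$ to $\gB^2\times_\gG\gB^2$ agree on the generic fibre, and hence everywhere, because this scheme is flat over the base. So $m'$ descends to a morphism $\gG\to\gG'$ extending the identity of $G$. By symmetry and flatness, it is an isomorphism of group schemes, and it is the only such extension.

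\subsection{Proof of Theorem~\ref{description}}
The pull-back of $\gG$ to $V$ is smooth with connected fibres. Its big cell is that of $\sum m_if_i$, since $z^{\ff(r)}$ has valuation $\sum m_if_i(r)$. The Bruhat--Tits group scheme has the same properties \cite[4.6.2]{BT84}, so Section~\ref{unique} applies. For the second assertion take $V=\kappa(\xi)[[t]]$, and define $A\to V$ by $z_i\mapsto t$ for $i\in I$ and $z_j\mapsto z_j(\xi)$ for $j\notin I$. \qed

\subsection{Normal crossing divisors: items (6) and (1)}
On an affine open subset $\Spec\Lambda\subset X$ where the $D_i$ are principal, a choice of equations gives a map $A\to\Lambda$. Since $R$ is flat, $R\otimes\Lambda$ embeds in $\Lambda[1/z][G]$. Both rings intersected in \eqref{defR} are graded by the exponents of $z_1,\dots,z_n$, with $\ZZ[\Omega]$ in degree zero. So $R$ is spanned by elements $z_1^{m_1}\cdots z_n^{m_n}\varphi$ with $\varphi\in\ZZ[G]$. Their $\Lambda$-span does not change when the $z_i$ are multiplied by units.

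The local group schemes $\gH_\Lambda$ therefore glue, and so do their identity components, tori, root group schemes and big cells. Properties (4) and (5) are local on $X$. Section~\ref{unique} identifies the restriction to the local ring at the generic point of $D_i$.

It remains to prove (1), which we do on $X$. The component groups are given by Theorem~\ref{univ}, and they are trivial when $|I|\le1$. So $\gH\setminus\gG$ lies over $\bigcup_{i\neq j}D_i\cap D_j$. By flatness it has codimension at least $2$ in the regular scheme $\gH$. Hence $\gG$ and $\gH$ have the same functions over every affine open subset of $X$. Thus $\gH$ is the affine hull of $\gG$, and $\gG$ is affine over $X$ if and only if $\gG=\gH$. This is condition \eqref{star}, because a generic point of $\bigcap_{i\in I}D_i$ lies on no other $D_j$.

\part{Affineness}

\section{Examples and counterexamples}\label{examples}

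For a subsystem $\Psi$ and $v\in\cA$, put $\Psi_v:=\{r\in\Psi\mid r(v)\in\ZZ\}$. The number $f_\theta(r)+f_\theta(-r)$ is $0$ if $r\in\Phi_\theta$ and $1$ otherwise. So if $f_i=\sum_jf_{\theta_{ij}}$, then $\Phi_i=\bigcap_j\Phi_{\theta_{ij}}$. Item (7) of Theorem~\ref{main} therefore follows from item (1) and the next two lemmas.

\subsection{Points of one alcove}

\begin{lem}
If $\theta_1,\dots,\theta_m$ lie in one closed alcove, then $\bigcap_jW(\Psi_{\theta_j})=W(\bigcap_j\Psi_{\theta_j})$ for every subsystem $\Psi$.
\end{lem}

\begin{proof}
The stabilizer of a point in a finite or affine Weyl group is generated by the reflections fixing that point \cite[V, \S3.3]{Bou}. In particular, $W(\Psi_v)=\{w\in W(\Psi)\mid wv-v\in\ZZ\Psi^\vee\}$.

Suppose first that $m=2$. Let $w\in W(\Psi_{\theta_1})\cap W(\Psi_{\theta_2})$ and put $v:=\theta_1-\theta_2$. Then $w\in W(\Psi_v)$. For each root $r$, the numbers $r(\theta_1)$ and $r(\theta_2)$ lie in a common interval $[c,c+1]$ with $c\in\ZZ$. So $|r(v)|\le1$, with equality only if both are integers. The reflections $s_r$ with $r\in\Psi$ and $r(v)=\pm1$ thus generate a subgroup $W'$ of $W(\Psi_{\theta_1}\cap\Psi_{\theta_2})$. The remaining reflections of $W(\Psi_v)$ fix $v$ and normalize $W'$. Hence $w=w'w''$ with $w'\in W'$ and $w''v=v$. Since $w''\in W(\Psi_{\theta_1})$, it is a product of reflections in roots of $\Psi_{\theta_1}$ vanishing at $v$. These roots also lie in $\Psi_{\theta_2}$, which settles the case $m=2$.

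In general, this case gives $\bigcap_jW(\Psi_{\theta_j})=\bigcap_{j\ge2}W\big((\Psi_{\theta_1})_{\theta_j}\big)$, and we conclude by induction on $m$.
\end{proof}

\begin{cor}\label{weak}
Let $(X,D)$ be as in Theorem~\ref{main}\textup{(6)}, and let $\theta_1,\dots,\theta_n\in\cA$ be arbitrary. There is a smooth affine group scheme on $X$, with connected fibres and a big cell, which equals $G$ off $D$ and is isomorphic to the parahoric group scheme of $\theta_i$ on the local ring of the generic point of each $D_i$.
\end{cor}

\begin{proof}
Move each $\theta_i$ into one fixed closed alcove by the affine Weyl group. This changes its parahoric group scheme only by a conjugation. Now apply items (6) and (7).
\end{proof}

\subsection{Types $A$ and $C$}

\begin{lem}
In types $A$ and $C$, the map $\Psi\mapsto W(\Psi)$ on subsystems preserves intersections.
\end{lem}

\begin{proof}
Let $E$ be the set of weights of the standard representation. The roots are exactly the differences $p-q$ of distinct elements of $E$. The reflection $s_{p-q}$ exchanges $p$ with $q$, and in type $C$ also $-p$ with $-q$, and it fixes the rest of $E$. Since $\Psi$ is a subsystem, the condition $p-q\in\Psi\cup\{0\}$ is an equivalence relation on $E$. Therefore
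\[
\{w\in W(\Phi)\mid wp-p\in\Psi\cup\{0\}\text{ for all }p\in E\}
\]
is a group containing $W(\Psi)$. If $w$ belongs to it and $wp\neq p$, then $s_{wp-p}\,w$ has more fixed points in $E$ than $w$. By induction the group equals $W(\Psi)$. This description is compatible with intersections.
\end{proof}

The proofs of Theorems~\ref{main} and~\ref{mixed} are now complete.

\subsection{Proof of Proposition~\ref{counter}}
By Section~\ref{unique} and item (1), applied to $X=\bA^2_k$ or $X=\Spec\cO_2$, it suffices to find $\theta_1,\theta_2$ for which \eqref{star} fails.

In type $G_2$, let $\alpha$ and $\beta$ be the short and the long simple root. Define $\theta_1,\theta_2$ by $\alpha(\theta_1)=\beta(\theta_2)=0$ and $\beta(\theta_1)=\alpha(\theta_2)=\frac12$. Then
\[
\Phi_1=\{\pm\alpha,\ \pm(3\alpha+2\beta)\},\qquad\Phi_2=\{\pm\beta,\ \pm(2\alpha+\beta)\}.
\]
Each consists of an orthogonal basis and its negative, so $-1$ lies in both Weyl groups. But $\Phi_1\cap\Phi_2$ is empty.

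In type $B_3$ take $\theta_1=\frac12(e_1+e_2)$ and $\theta_2=\frac12(e_1+e_3)$, so that $\Phi_1=\{\pm e_1\pm e_2,\pm e_3\}$ and $\Phi_2=\{\pm e_1\pm e_3,\pm e_2\}$. In type $D_4$ the same points give $\{\pm e_1\pm e_2,\pm e_3\pm e_4\}$ and $\{\pm e_1\pm e_3,\pm e_2\pm e_4\}$. The same reasoning applies in both cases.

Every remaining Dynkin diagram has a subdiagram of type $B_3$ or $D_4$, spanning a subsystem $\Psi$. Take the above points for $\Psi$, and add to both a small rational vector on which exactly the roots of $\Psi$ vanish. Then no root outside $\Psi$ is integral at either point, so $\Phi_1$ and $\Phi_2$ are as before. \qed

\begin{rem}
The $G_2$ example can be checked against the construction of \cite[Theorem~5.4]{BP24}, say for $k=\mathbb C$. There one takes the $\Gamma$-invariants of the Weil restriction of $G$ along the cover $z_i=y_i^2$. The group $\Gamma=\mu_2\times\mu_2$ acts on $G$ through $(2\theta_1,2\theta_2)\colon\Gamma\simeq T[2]$. The result is smooth and affine, and its fibre at the origin maps onto the centralizer of $T[2]$. This centralizer has identity component $T$ and contains a representative of $-1\in W(\Phi)$, so the fibre is disconnected. The connectedness of the fibres over the crossings of the divisor is the point which the proof in \emph{loc.\ cit.} does not establish.
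\end{rem}

\end{document}
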